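\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\BZ}{\mathbb B}
\newcommand{\fh}{\mathfrak h}
\newcommand{\lat}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
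\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Vortex lattices at all magnetic fields]{Vortex lattice solutions of the Bogoliubov-de Gennes equations at all magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the static Bogoliubov-de Gennes equations, with the direct and exchange terms, coupled to Amp\`ere's law. Chenn and Sigal considered vortex lattices for a reduced form of these equations, at weak magnetic fields and for long-range attractions. We prove that an arbitrarily weak, short-range attraction produces vortex lattices at low temperatures for every average magnetic field and every shape of the lattice. In three dimensions this holds at every density. In two dimensions it holds whenever the Landau filling factor is not an integer, and we show that this restriction cannot be removed.

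Mathematics Subject Classification (MSC): 81V74, 82D55, 35Q40
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The Bogoliubov-de Gennes (BdG) equations are the mean-field equations of the BCS theory of superconductivity. Their most important magnetic solutions are the vortex lattices. In this paper we ask for which fields, densities and interactions such solutions exist.

The variational framework goes back to \cite{BLS}. For translation invariant systems with no magnetic field, pairing was established in \cite{HHSS} and the weak coupling asymptotics of the critical temperature in \cite{FHNS}. Weak, prescribed fields and temperatures near the critical one are treated in \cite{FHSS, FHL, DHM1, DHM2}; see \cite{FHO} for recent work on non-minimizing solutions without fields. These papers omit the direct and exchange terms. When these terms are kept, the normal states are not known explicitly, and it is difficult to show that a minimizer has any pairing; see \cite{LL, LP}.

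The work closest to ours is that of Chenn and Sigal \cite{CS}, where the magnetic field is determined self-consistently. Their main result, \cite[Theorem 1.4]{CS}, concerns the equations with one of the two self-interaction terms dropped. It states that the free energy has a minimizer with a given flux per cell, and that this minimizer is a vortex lattice if the temperature and the average field $b$ are small and the potential obeys $v(x)\ls-(1+|x|)^{-p}$ on the cell, with $p<2$. The full equations are left there as an open problem.

We keep both self-interaction terms and remove the smallness of $b$ and the long-range condition. That mean-field superconductivity should survive in arbitrarily strong fields, owing to Landau quantization, was predicted in the physics literature; see \cite{GG, RT, MAN}.

\subsection{Bogoliubov-de Gennes (BdG) equations}
For an operator $A$, let $\bar A$ be its complex conjugate, $A^T:=\bar A^*$, and let $A(x,y)$ be its kernel. A \emph{state} is an operator-matrix
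\begin{equation}\label{state}
\eta=\begin{pmatrix}\g&\al\\ \al^*&1-\bar\g\end{pmatrix},\qquad 0\le\eta\le1,\qquad \al^T=\al .
\end{equation}
It is \emph{normal} if $\al=0$. A matrix of this form is unitarily equivalent to $1-\bar\eta$, so $\eta\ge0$ already implies $\eta\le1$. From $\eta^2\le\eta$ we get $\g^2+\al\al^*\le\g$.

We allow three different real, even potentials, $w$, $u$ and $v$, in the direct, exchange and pairing terms. Let $(v^\sharp A)(x,y):=v(x-y)A(x,y)$, $\rho_\g(x):=\g(x,x)$, $\nabla_a:=\nabla-ia$, $\Delta_a:=\nabla_a^2$ and
\[
h_{\g a}:=-\Delta_a+w*\rho_\g-u^\sharp\g,\qquad
\Lambda(H,D):=\begin{pmatrix}H&D\\ D^*&-\bar H\end{pmatrix}.
\]
The static BdG equations at the temperature $T\ge0$ are
\begin{align}
&\eta=f_T\big(\Lambda(h_{\g a}-\mu,\,v^\sharp\al)\big),\label{BdG1}\\
&\kappa\curl^*\curl a=j(\g,a).\label{BdG2}
\end{align}
Here $f_T(x):=(1+e^{x/T})^{-1}$, $j(\g,a)(x):=[-i\nabla_a,\g]_+(x,x)$, $\kappa>0$ is a constant, and $\mu\in\R$ is the multiplier which fixes the density. For $T=0$, the relation $\eta=f_0(\Lambda)$ means $\one(\Lambda<0)\le\eta\le\one(\Lambda\le0)$. The full equations of \cite{CS} correspond to $w=u=v$ and $\kappa=1$, and the reduced ones to $u=0$ or $w=0$.

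\subsection{Magnetic translations and one-particle spaces}\label{sec:spaces}
Let $b>0$, $a_b(x):=\frac b2(-x_2,x_1)$, and let $\lat=\Z\omega_1+\Z\omega_2\subset\R^2$ be a lattice whose cell area $|\lat|$ satisfies
\[
b|\lat|=2\pi n,\qquad n\in\tfrac12\N=\{\tfrac12,1,\tfrac32,\dots\}.
\]
Since pairs have charge two, there are $2n$ vortices per cell. Set $q=1$ if $n\in\N$ and $q=2$ otherwise. Define
\[
(U_jf)(x):=e^{-ia_b(\omega_j)\cdot x}f(x+\omega_j),\quad j=1,2,\qquad (Rf)(x):=f(-x).
\]
Then $U_1U_2=(-1)^{2n}U_2U_1$ and $RU_jR=U_j^{-1}$. We consider three settings.

\smallskip
\noindent\textbf{The plane ($d=2$).} Operators act on $L^2(\R^2)$, and $\cG$ is the group generated by $U_1,U_2$ and $R$. Let $\lat_0:=\Z q\omega_1+\Z\omega_2$, let $\Om$ be the parallelogram spanned by its generators and centred at $0$, and let $V_1:=U_1^q$, $V_2:=U_2$.

\smallskip
\noindent\textbf{The space ($d=3$).} Operators act on $L^2(\R^3)$, $a_b$ has zero third component, and $\cG$ contains in addition all translations in $x_3$. Thus the vortex lines are straight. For bookkeeping we add a generator $(0,0,\ell)$ to $\lat_0$, with the corresponding translation $V_3$, so that $\Om$ has height $\ell$.

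In these two settings the $V_j$ commute. A \emph{periodic} operator, i.e.\ one commuting with them, has Bloch fibres $A_k$ acting on
\[
\fh_k:=\{f\in L^2_{\rm loc}(\R^d):V_jf=e^{ik_j}f\ \forall j\}\simeq L^2(\Om),\qquad k\in\BZ:=(\R/2\pi\Z)^d .
\]
The trace per cell is $\tau(A):=\int_\BZ\Tr A_k\,dk$, with $dk$ normalized. We write $\iint:=\int_\Om dx\int_{\R^d}dy$. We fix $\sigma>d$ and set $[v]:=\sup(1+|x|)^\sigma|v(x)|$.

\smallskip
\noindent\textbf{The torus ($d=2$).} This is the setting of \cite{CS}. Here $n\in\N$, operators act on the single space $\fh_0$, $\cG$ is trivial, $\tau:=\Tr$ and $\iint:=\int_\Om\int_\Om$. The potentials are $\lat$-periodic, convolutions are over $\Om$, and $[v]:=\|v\|_\infty$.

\smallskip
\emph{We always assume $[w],[u],[v]<\infty$.} We write $\|A\|$ for the operator norm and $\|A\|_2^2:=\tau(A^*A)=\iint|A(x,y)|^2$. Norms of functions are taken over $\Om$. A \emph{pair operator} is a bounded $\beta$ with $\beta^T=\beta$ and $U\beta U^T=\beta$ for all $U\in\cG$. Equivalently, its kernel is symmetric and fixed by all $U\otimes U$. Its fibres $\beta_k$ map $\overline{\fh_{-k}}$ to $\fh_k$.

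Let $K_a(\g):=\tau((-\Delta_a)\g)$. We denote by $\cD$ the convex set of states for which $\g$ commutes with $\cG$, $\al$ is a pair operator and $K_{a_b}(\g)<\infty$. Given the density $\rho>0$, we set
\[
\nu:=\rho|\Om|,\qquad \cD_\nu:=\{\eta\in\cD:\tau(\g)=\nu\}.
\]
Finally, $\cA$ is the set of $a=a_b+e$, where $e\in H^1_{\rm loc}(\R^2;\R^d)$ is $\lat$-periodic, divergence free and of mean zero. In the plane and in the space we also require $e$ to be odd. As in \cite{CS}, a solution $(\eta,a)\in\cD_\nu\times\cA$ with $\al\ne0$ is called a \emph{vortex lattice}.

\subsection{Free energy}
Let $g(x):=-x\ln x-(1-x)\ln(1-x)$ and $S(\eta):=\frac12\tau(g(\eta))$. With the potentials evaluated at $x-y$, the free energy is
\begin{equation}\label{F}
F_T(\eta,a):=K_a(\g)+\frac12\iint\big(w\,\rho_\g(x)\rho_\g(y)-u|\g|^2+v|\al|^2\big)+\frac\kappa2\int_\Om|\curl a|^2-TS(\eta).
\end{equation}
Our normalization differs from that of \cite{CS} by a rescaling of $T$ and $\kappa$. In the space, $\cD_\nu$ does not depend on $\ell$ and $F_T$ is proportional to $\ell$. \emph{For $d=3$ we may and do choose $\ell$ so that $\nu\notin\Z$.}

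\subsection{Results}
We call $v$ \emph{attractive} if $v\le0$ and one of the following holds:
\begin{itemize}
\item[(A1)] $v<0$ a.e.\ on the ball $|x|\le4\diam\Om$;
\item[(A2)] $u=0$ and $v<0$ a.e.\ on some non-empty open set.
\end{itemize}
In particular, every strictly negative potential is attractive, however weak it is and however fast it decays. Our main result is

\begin{theorem}\label{thm:main}
Let $b,\rho,\kappa>0$, $\lat$ and the potentials be arbitrary, subject to the conventions above.

(i) For every $T\ge0$, $F_T$ has a minimizer on $\cD_\nu\times\cA$, and every minimizer solves the BdG equations \eqref{BdG1}--\eqref{BdG2}.

(ii) Let $v$ be attractive and, if $d=2$, let $\nu\notin\Z$. Then there is $T_0>0$ such that for $0\le T<T_0$ every minimizer is a vortex lattice. If $v$ is replaced by $\lambda v$, $0<\lambda\le1$, with all other data fixed, one can take $T_0=e^{-C/\lambda}$.
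\end{theorem}

The value $n=\frac12$, which is not available in \cite{CS}, gives lattices with a single vortex per cell.

\begin{corollary}\label{cor:one}
In the plane or in the space, let $b,\rho,\kappa>0$, let $\lat$ be a lattice of any shape with $b|\lat|=\pi$, and let $v$ be attractive. If $d=2$, assume that the filling factor $2\pi\rho/b$ is not an integer. Then, for small $T$, the BdG equations have a vortex lattice solution with average field $b$ and density $\rho$. Its group of periods in $\R^2$, up to gauge transformations, is exactly $\lat$.
\end{corollary}

The arithmetic conditions in two dimensions cannot be dropped.

\begin{theorem}\label{thm:normal}
(i) On the torus, let $\nu\in\N$, and let $b,\lat,\kappa$ be arbitrary. If $[w]+[u]+[v]$ is sufficiently small, then at every $T\ge0$ all minimizers of $F_T$ are normal.

(ii) In the plane, let $2\pi\rho/b\in\N$. If $[w]+[u]+[v]+\kappa^{-1}$ is sufficiently small, depending on $b,\rho,\lat$, then at every $T\ge0$ all solutions in $\cD_\nu\times\cA$ are normal.

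(iii) In each setting, all solutions in $\cD_\nu\times\cA$ are normal if $T>\frac12\|v\|_\infty$.
\end{theorem}

Thus, in the setting of \cite{CS} and for weak attractive interactions, the minimizers at low temperature are vortex lattices if and only if $\nu\notin\Z$. If the direct term is dropped and $b$ is small, as in \cite{CS}, then integer $\nu$ are allowed as well.

\begin{theorem}\label{thm:weak}
On the torus or in the plane, fix $n$, $\nu>0$ and the shape of $\lat$. Let $w=0$, $-C\le u\le0$ and $v\le v_0$. Here $C$ and $v_0$ are independent of $b$, and $v_0\le0$ is bounded, even, compactly supported and not a.e.\ zero. Let $E_0:=-\inf\spec(-2\Delta+v_0)$ and $0<\theta<E_0/2$. Then, for sufficiently small $b$ and $0\le T\le\theta/|\ln b|$, every minimizer is a vortex lattice.
\end{theorem}

Here $E_0>0$, because an attractive potential on $\R^2$ always binds \cite{Sim}. For comparison, the argument of \cite{CS} requires a long-range potential and $T\ls b^{s}$ with $s>p/2$.

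\begin{rem}[Method]
The normal minimizer may carry a non-uniform density and a non-uniform magnetic field, and it has no time reversal symmetry. We do not try to identify it. We use only that $\nu\notin\Z$ forces it to have a partially filled band, and that $R$ maps the Bloch wave at $k$ to one at $-k$ with the same energy. Pairing these two waves produces Cooper's logarithm \cite{Coo}. On the torus this step reduces to the familiar observation that a fractionally occupied orbital can be paired with itself (cf.\ \cite{BFJ, LP}).
\end{rem}

\begin{rem}[The linear criterion and two conjectures]\label{rem:lin}
In \cite{CS}, $\al\neq0$ is inferred from a negative eigenvalue of the pairing Hessian $L_{Tb}$ of the normal state with constant field. In general this does not suffice. On the torus, take $w=u=0$, a small $v<0$ and $\nu\in\N\setminus n\N$. The chemical potential of that state lies within $O(T)$ of a Landau level. Hence, for small $T$, the form of $L_{Tb}$ is negative on $\vp\otimes\vp$, with $\vp$ in this level. Yet all minimizers are normal by Theorem \ref{thm:normal}(i).

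At $T=0$ these minimizers have a non-constant field. Otherwise an orbital of the partially filled level could be fractionally occupied and paired with itself, which lowers the energy. So conjecture (a) of \cite{CS}, that normal solutions are magnetically translation invariant, fails in this setting. Conjecture (b), that minimizers are normal at high temperature, follows from Theorem \ref{thm:normal}(iii).
\end{rem}

\begin{rem}[What is not proved]
In the plane and in the space we minimize over even states, as does the proof in \cite{CS}. This gives solutions of the unconstrained equations, but we do not know whether they minimize among non-even states. We do not know whether (A2) suffices when $u\ne0$. Finally, for $d=2$, $\nu\in\Z$ and small $b$, with the direct term kept, we make no claim. The treatment of that case in \cite{CS} rests on the criterion discussed in Remark \ref{rem:lin}.
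\end{rem}

Sections \ref{sec:exist} and \ref{sec:VL} contain the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:one}. Theorems \ref{thm:normal} and \ref{thm:weak} are proved in Sections \ref{sec:normal} and \ref{sec:weak}. Properties of the entropy are collected in Appendix \ref{app:entropy} and elementary bounds in Appendix \ref{app:bounds}. We write $A\ls B$ for $A\le CB$, with $C$ independent of the quantities being varied.

\section{The existence of minimizers: Proof of Theorem \ref{thm:main}(i)}\label{sec:exist}

As in \cite{CS}, we use the direct method.

\smallskip
\noindent\textbf{Part 1: coercivity.} On $\cD_\nu$ we have $\|\g\|_2^2+\|\al\|_2^2\le\nu$ and $\|\rho_\g\|_1=\nu$, so the double integral in \eqref{F} is bounded. Moreover, $\int_\Om|\curl a|^2=b^2|\Om|+\|\nabla e\|_2^2$. Hence \eqref{S-bnd} gives, uniformly for bounded $T$ and bounded $[w],[u],[v]$,
\begin{equation}\label{coerc}
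F_T(\eta,a)\ge\tfrac12K_a(\g)+\tfrac\kappa2\|\nabla e\|_2^2-C .
\end{equation}
By the Poincar\'e inequality, \eqref{forms} and \eqref{S-bnd}, an upper bound on $F_T$ therefore bounds $\|e\|_{H^1}$, $K_{a_b}(\g)$ and $S(\eta)$.

\smallskip
\noindent\textbf{Part 2: weak lower semi-continuity.} The existence of a minimizer follows from \eqref{coerc} and

\begin{lemma}\label{lem:comp}
Let $(\eta_i,a_i)\in\cD\times\cA$, with $K_{a_b}(\g_i)$ and $\|e_i\|_{H^1}$ bounded. Then there is $(\eta,a)\in\cD\times\cA$ such that, along a subsequence,
\begin{enumerate}
\item $e_i\to e$ in $L^4$ and weakly in $H^1$, and $\g_i\to\g$, $\al_i\to\al$ weakly for $\|\cdot\|_2$;
\item $\tau(A\g_i)\to\tau(A\g)$ for every bounded periodic $A$;
\item the double integral in \eqref{F} converges;
\item $K_a(\g)\le\liminf K_{a_i}(\g_i)$ and $S(\eta)\ge\limsup S(\eta_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $-\Delta_{a_b}\ge b$, the traces $\tau(\g_i)$ are bounded. So we can arrange (1), and the limit inherits \eqref{state}, the symmetries and the kinetic energy bound.

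Let $Q:=\one(-\Delta_{a_b}\le N)$. Then $\|QAQ\|_2<\infty$, and $|\tau(A\g_i)-\tau(QAQ\g_i)|\ls N^{-1/2}$ uniformly in $i$. This gives (2).

By (2), $w*\rho_{\g_i}\to w*\rho_\g$ pointwise and boundedly, and $\rho_{\g_i}\to\rho_\g$ weakly. As the $\rho_{\g_i}$ are bounded in $L^2$ by \eqref{rho}, the direct term converges. Next, $\|\nabla_{a_b}\g_i\|_2^2+\|\nabla_{a_b}\al_i\|_2^2\le K_{a_b}(\g_i)$. The kernels are Hermitian or symmetric, so they are bounded in $H^1_{\rm loc}$ in both variables and converge in $L^2_{\rm loc}$. This proves (3) on the torus, and also on $\R^d$, where $u$ and $v$ vanish at infinity.

The first inequality in (4) follows from (2), \eqref{forms} and $K_a(\g)=\sup_N\tau(\min(-\Delta_a,N)\g)$. The second follows from the concavity of $S$, Lemma \ref{lem:S} and Mazur's lemma.
\end{proof}

\noindent\textbf{Part 3: Euler-Lagrange equations.} Let $(\eta,a)$ be a minimizer, $H:=h_{\g a}$ and $D:=v^\sharp\al$. By Lemma \ref{lem:kernel}, $H+\Delta_a$ and $D$ are bounded. Define
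\begin{equation}\label{G}
G_{H,D}(\eta'):=\tau(H\g')+\operatorname{Re}\tau(D^*\al')-TS(\eta').
\end{equation}
For $\eta'\in\cD_\nu$ and $0<t<1$, the concavity of $S$ gives
\[
0\le F_T((1-t)\eta+t\eta',a)-F_T(\eta,a)\le t\big(G_{H,D}(\eta')-G_{H,D}(\eta)\big)+O(t^2).
\]
So $\eta$ minimizes $G_{H,D}$ on $\cD_\nu$. The function $\nu'\mapsto\inf_{\cD_{\nu'}}G_{H,D}$ is finite and convex on $[0,\infty)$. If $\mu$ is a subgradient at $\nu$, then $\eta$ minimizes $G_{H-\mu,D}$ on $\cD$. Now Lemma \ref{lem:Gibbs}(a) gives \eqref{BdG1}.

For a smooth periodic field $e'(x_1,x_2)$ we have
\[
K_{a+e'}(\g)=K_a(\g)-\int_\Om j\cdot e'+\int_\Om|e'|^2\rho_\g .
\]
Hence $X:=\kappa\curl^*\curl a-j$ annihilates every $e'$ such that $F_T(\eta,a+te')\ge F_T(\eta,a)$ for all $t\in\R$. This inequality holds for $e'\in\cA-a_b$. It also holds for $e'=\nabla\chi$ with $\chi$ periodic (and even, except on the torus), since the gauge transformation $(\g,\al)\mapsto(e^{i\chi}\g e^{-i\chi},e^{i\chi}\al e^{i\chi})$ preserves $\cD_\nu$. In the plane and in the space these fields span all odd $e'$. As $X$ is odd, $\lat$-periodic and independent of $x_3$, we get $X=0$.

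On the torus it remains to treat constant $e'$. The unitary $(W_yf)(x):=e^{ia_b(y)\cdot x}f(x+y)$ commutes with $U_1,U_2$, and the map
\[
(\g,\al,e)\mapsto\big(W_y\g W_y^*,\ W_y\al W_y^T,\ e(\cdot+y)+2a_b(y)\big)
\]
preserves $F_T$. Since $b\ne0$, it removes any constant added to $e$. So the inequality holds for constants as well, and \eqref{BdG2} follows. \qed

\smallskip
By \eqref{rho}, $j\in L^{4/3}$. Since $-\kappa\Delta e=j$ and $e$ depends on two variables, every solution has
\begin{equation}\label{e-bdd}
e\in W^{2,4/3}\subset L^\infty .
\end{equation}

\section{The existence of the vortex lattices: Proof of Theorem \ref{thm:main}(ii)}\label{sec:VL}

Let $E(\lambda)$ be the minimum of $F_0$ with $v$ replaced by $\lambda v$. For $\lambda=0$, $F_0$ does not depend on $\al$. So $E(0)$ is the minimum over normal states, for any $\lambda$. The main step is

\begin{proposition}\label{prop:gain}
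If $v$ is attractive and $\nu\notin\Z$, then $E(\lambda)\le E(0)-e^{-C/\lambda}$ for $0<\lambda\le1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $T\le1$ and let $(\eta,a)$ be a minimizer. As $S\ge0$, we have $F_T(\eta,a)\le E(\lambda)\le E(0)$. By Part 1 above, $S(\eta)\le C'$ uniformly in $T$ and $\lambda$. If $\eta$ is normal, then $E(0)-C'T\le E(\lambda)$, and so $T\ge e^{-C/\lambda}/C'$. Enlarging $C$ absorbs $C'$.
\end{proof}

To prove the proposition, we fix a normal minimizer $(\eta,a)$ for $\lambda=T=0$ and put $H:=h_{\g a}-\mu$. By Theorem \ref{thm:main}(i),
\begin{equation}\label{aufbau}
\one(H<0)\le\g\le\one(H\le0).
\end{equation}
In particular $\g$ commutes with $H$.

We will use the following unique continuation theorem \cite{Ar}. \emph{If $\Psi\in H^2_{\rm loc}(\R^m)$ satisfies $|\Delta\Psi|\ls|\Psi|+|\nabla\Psi|$ on compact sets and vanishes on a non-empty open set, then $\Psi=0$.} By \eqref{e-bdd}, it applies to eigenfunctions of $H$ when $u=0$.

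On the torus, $\nu\notin\Z$ implies $\g\vp=t\vp$ for some unit vector $\vp$ and $0<t<1$. Then $\g$ and $\al:=\sqrt{t(1-t)}\,\vp\otimes\vp$ form a state. Its energy is $E(0)+\frac\lambda2t(1-t)\iint v|\vp(x)\vp(y)|^2$, and the integral is negative under (A1) or (A2). This proves the proposition on the torus.

From now on we work in the plane or in the space. Let $\ve_1(k)\le\ve_2(k)\le\dots$ be the eigenvalues of $H_k$. They are Lipschitz functions by Lemma \ref{lem:kernel}. Let $Z$ be the finite set $\{k\in\BZ:4k=0\}$. For $0<c<1$ put
\[
\BZ_c:=\{k:\dist(k,Z)\ge c\},\qquad \Theta:=\int_{\BZ_c}^\oplus\one\,dk,\qquad P:=\one(\g\le1-c).
\]
The operator $R$ maps $\fh_k$ to $\fh_{-k}$. For $q=2$, $U_1$ maps $\fh_k$ to $\fh_{k+k_*}$, where $k_*$ has second component $\pi$ and the others zero. Hence $\Theta$, $P$ and $H$ commute with each other and with $\cG$. By \eqref{aufbau}, $H\ge0$ on $\Ran P$.

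\smallskip
\noindent\textbf{Part 1: states near the Fermi level.}

\begin{lemma}\label{lem:dos}
If $c$ is sufficiently small, then for all $0<\delta\le1$,
\[
\tau\big(\Theta P\,\one(H\le\delta)\big)\ge c\delta,\qquad \tau\big(\g\,\one(H\ge-\delta)\big)\ge c\delta .
\]
\end{lemma}

\begin{proof}
By monotonicity in $c$ and $\delta$, it suffices to consider small $\delta$. If $(1-\g)\one(H=0)\ne0$, then $\Theta P\one(H=0)\ne0$ for small $c$, and the first bound is clear.

Otherwise $\g=\one(H\le0)$, $P=\one(H>0)$ and $\nu=\sum_j|A_j|$, where $A_j:=\{k:\ve_j(k)\le0\}$. Since $\nu\notin\Z$, we have $0<|A_j|<1$ for some $j$. The set $\BZ\setminus Z$ is connected, so there is $\zeta\in C_c^\infty(\BZ\setminus Z)$ with $\int_{A_j}\nabla\zeta\ne0$. The Lipschitz functions $\psi_\delta:=(1-(\ve_j)_+/\delta)_+$ converge pointwise to $\one_{A_j}$ as $\delta\to0$. Hence, for small $\delta$,
\[
1\ls\Big|\int\psi_\delta\nabla\zeta\Big|=\Big|\int\zeta\nabla\psi_\delta\Big|\ls\delta^{-1}\big|\{k\in\operatorname{supp}\zeta:0<\ve_j(k)<\delta\}\big| .
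\]
This gives the first bound once $\operatorname{supp}\zeta\subset\BZ_c$.

The second bound is clear if $\g\one(H=0)\ne0$. Otherwise $\g=\one(H<0)$, and we repeat the argument with $-\ve_j$ in place of $\ve_j$.
\end{proof}

We fix such a $c$. For $0<\vt<1$ we define
\[
M:=\Theta P\,\one(0\le H\le1)(H+\vt)^{-1/2},\qquad I_\vt:=\tau(M^2).
\]
Lemma \ref{lem:dos}, an integration by parts and $\tau(\one(H\le1))<\infty$ give
\begin{equation}\label{log}
c\ln(1/\vt)\le c\int_0^1\frac{dx}{x+\vt}\le I_\vt\ls\vt^{-1}.
\end{equation}

\noindent\textbf{Part 2: pairing of reflected Bloch waves.} Let $\Sigma$ be the set of $(k,\vp)$, where $k\in\BZ_c$ and $\vp\in\fh_k$ is a normalized eigenfunction of $H_k$ with eigenvalue in $[0,1]$. For $d=3$ we also require $\vp$ to be an eigenfunction of $\partial_3$. These functions are bounded in $H^1_{\rm loc}$, and the defining conditions pass to limits (for the exchange term, by Lemma \ref{lem:kernel}). So $\Sigma$ is compact in $\BZ\times L^2(\Om)$.

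\begin{lemma}\label{lem:couple}
There are finitely many functions $\Psi_l(x,y)$, with $\iint|v||\Psi_l|^2<\infty$, such that $\Phi_l:=v^\sharp\Psi_l$ are pair operators and
\[
\inf_{(k,\vp)\in\Sigma}\ \sum_l\big|\langle\vp,(\Phi_l)_k\overline{R\vp}\rangle\big|^2>0 .
\]
\end{lemma}

\begin{proof}
For $(k,\vp)\in\Sigma$ define
\begin{equation}\label{Psi}
\Psi:=(1+U_1\otimes U_1)^{q-1}(\vp\otimes R\vp+R\vp\otimes\vp).
\end{equation}
The function $\vp\otimes R\vp$ is fixed by all $V_j\otimes V_j$ and, if $d=3$, by simultaneous translations in $x_3$. Together with the commutation relations of Subsection \ref{sec:spaces}, this shows that $\Psi$ is symmetric and is fixed by $U\otimes U$ for all $U\in\cG$. Its $L^2$ norm on any product of two cells is at most $2q$. Since $\sigma>d$, $\iint|v||\Psi|^2$ is finite and $\Phi:=v^\sharp\Psi$ satisfies $\|\Phi\|_{(0)}<\infty$, in the notation \eqref{kernel-norm}. So $\Phi$ is a pair operator.

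We claim that $\iint|v||\Psi|^2>0$. As functions of $x$, the $2q$ terms in \eqref{Psi} have quasi-momenta $k$, $-k$ and, if $q=2$, $\pm k+k_*$. Since $4k\ne0$, only the term $\vp\otimes R\vp$ has quasi-momentum $k$. Each of the other terms is therefore annihilated by some $V_j-z$, acting in $x$, with $z\ne e^{ik_j}$. The product of these at most three operators maps $\Psi$ to a non-zero multiple of $\vp\otimes R\vp$, which does not vanish identically on $\Om\times\Om$. This product shifts $x$ by at most $3\diam\Om$. Hence $\Psi$ does not vanish a.e.\ on $\{|x-y|\le4\diam\Om\}$, which proves the claim under (A1).

Under (A2), $H$ is a differential operator with locally bounded coefficients, and $\Psi\ne0$ solves $(H_x+H_y)\Psi=2\ve\Psi$ on $\R^{2d}$, where $\ve$ is the eigenvalue of $\vp$. By unique continuation, $\Psi$ vanishes on no open set, and the claim follows again.

The exchange of $x$ and $y$ and the operator $U_1\otimes U_1$ preserve the inner product $\iint\bar AB$ and fix $\Phi$. So all terms in \eqref{Psi} have the same inner product with $\Phi$, and
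\[
\langle\vp,\Phi_k\overline{R\vp}\rangle=\iint\overline{\vp\otimes R\vp}\;\Phi=\frac1{2q}\iint v|\Psi|^2\ne0 .
\]
For fixed $\Phi$, the function $(k',\vp')\mapsto\langle\vp',\Phi_{k'}\overline{R\vp'}\rangle$ is continuous on $\Sigma$, because $\|\Phi\|_{(0)}<\infty$. The lemma follows by compactness.
\end{proof}

\begin{lemma}\label{lem:beta}
For every $0<\vt<1$ there is a pair operator $\beta=P\beta P^T$ such that, with constants independent of $\vt$,
\[
\|\beta\|+\|\beta\|_2\ls\vt^{-1},\qquad \tau(H\beta\beta^*)\ls I_\vt,\qquad \iint|v||\beta|^2\gs I_\vt^2 .
\]
\end{lemma}

\begin{proof}
Let $\beta_l:=M\Phi_lM^T$. These are pair operators. The first bound follows from $\|M\|+\|M\|_2\ls\vt^{-1/2}$. Since $0\le HM^2\le1$, we have $\tau(H\beta_l\beta_l^*)\le\|\Phi_lM^T\|_2^2\ls I_\vt$.

For a.e.\ $k$, take an orthonormal basis $\vp_i$ of $\fh_k$ of joint eigenfunctions of $H_k$, $M_k$ and, if $d=3$, $\partial_3$. Let $M_k\vp_i=m_i\vp_i$. Then $m_i\ge0$, and $(k,\vp_i)\in\Sigma$ if $m_i\ne0$. As $M$ commutes with $R$, the $R\vp_i$ form an eigenbasis of $M_{-k}$ with the same eigenvalues. Therefore
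\[
\sum_l\Tr\big((\Phi_l)_k^*(\beta_l)_k\big)=\sum_l\sum_{i,j}m_im_j\big|\langle\vp_i,(\Phi_l)_k\overline{R\vp_j}\rangle\big|^2\gs\sum_im_i^2 ,
\]
where we kept the terms $i=j$ and used Lemma \ref{lem:couple}. Integrating in $k$, we find an $l$ with $\tau(\Phi_l^*\beta_l)\gs I_\vt$. By the Cauchy-Schwarz inequality,
\[
I_\vt^2\ls\Big|\iint v\,\overline{\Psi_l}\,\beta_l\Big|^2\le\iint|v||\Psi_l|^2\iint|v||\beta_l|^2 .
\]
We take $\beta:=\beta_l$.
\end{proof}

\noindent\textbf{Part 3: the trial state.}

\begin{proof}[Proof of Proposition \ref{prop:gain}]
We remove particles from just below the Fermi level and place them in the pair state $\beta$. Let $Y:=\g\one(H\ge-\vt^2)$ and
\[
\al':=\vt^3\beta,\qquad \g':=\g-tY+\tfrac2c\vt^6\beta\beta^*,\qquad t:=\frac{2\vt^6\|\beta\|_2^2}{c\,\tau(Y)} .
\]
Then $\tau(\g')=\nu$. By Lemmas \ref{lem:dos} and \ref{lem:beta},
\begin{equation}\label{small}
t\ls\vt^2,\qquad \|\g'-\g\|\ls\vt^2,\qquad \tau(|\g'-\g|)\ls\vt^4 .
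\end{equation}

We check that $\eta'$ is a state for small $\vt$. It commutes with $P\oplus\bar P$. On the kernel of this projection it is diagonal, with entries between $0$ and $1$. On its range $1-\bar\g'\ge c/2$, and so
\[
\eta'\ge\begin{pmatrix}\frac2c\vt^6\beta\beta^*&\vt^3\beta\\ \vt^3\beta^*&\frac c2\end{pmatrix}\ge0 .
\]
Thus $\eta'\in\cD_\nu$.

By \eqref{small}, the direct and exchange terms quadratic in $\g'-\g$ are $O(\vt^6)$. Also $-t\,\tau(HY)\le t\vt^2\tau(Y)\ls\vt^6$. Hence
\begin{align*}
E(\lambda)-E(0)&\le\tau\big(H(\g'-\g)\big)-\tfrac\lambda2\vt^6\iint|v||\beta|^2+O(\vt^6)\\
&\le\vt^6\big(C_1(1+I_\vt)-c_1\lambda I_\vt^2\big),
\end{align*}
with $C_1,c_1>0$ independent of $\vt$ and $\lambda$. Take $\vt=e^{-C_2/\lambda}$. By \eqref{log}, the last bracket is at most $-1$ for all $0<\lambda\le1$ if $C_2$ is large. This gives the claim with $C=6C_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
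For $d=2$ and $n=\frac12$ we have $|\Om|=2\pi/b$, so $\nu$ is the filling factor. Thus Theorem \ref{thm:main} applies in both dimensions.

Let $y\in\R^2$ be a period up to gauge. Then, for some real $\chi$, we have $a(\cdot+y)=a+\nabla\chi$ and $W\al W^T=\al$, where $Wf:=e^{-i\chi}f(\cdot+y)$. The field $\nabla\chi-a_b(y)$ is periodic with mean zero, so $\chi(x+\omega_j)-\chi(x)=a_b(y)\cdot\omega_j$. This gives $WU_j=e^{ib\,y\wedge\omega_j}U_jW$. Both $W$ and $U_j$ fix $\al\ne0$. As in \cite[Proposition 1.3]{CS}, this forces $e^{2ib\,y\wedge\omega_j}=1$. Hence $y\wedge\omega_j\in|\lat|\Z$ for $j=1,2$, that is, $y\in\lat$.
\end{proof}

\section{The normal states: Proof of Theorem \ref{thm:normal}}\label{sec:normal}

We first show that a high temperature or a spectral gap excludes pairing.

\begin{lemma}\label{lem:nopair}
Let $(\eta,a)\in\cD_\nu\times\cA$ solve \eqref{BdG1}. Let $\mu_0$ and $\g_0=f_T(h_{\g a}-\mu_0)$ satisfy $\tau(\g_0)=\nu$. If
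\[
\|v\|_\infty<m:=\max\big(2T,\ \dist(\mu_0,\spec h_{\g a})\big),
\]
then $\al=0$.
\end{lemma}

\begin{proof}
Let $\eta_0\in\cD_\nu$ be the normal state given by $\g_0$. Put $G:=G_{h_{\g a}-\mu,\,v^\sharp\al}$ and $G^0:=G_{h_{\g a}-\mu_0,\,0}$. By Lemma \ref{lem:Gibbs}(a), $\eta$ minimizes $G$ and $\eta_0$ minimizes $G^0$. Since $\tau(\g)=\tau(\g_0)$, Lemma \ref{lem:Gibbs}(b) gives
\[
0\ge G(\eta)-G(\eta_0)=G^0(\eta)-G^0(\eta_0)+\iint v|\al|^2\ge(m-\|v\|_\infty)\|\al\|_2^2 .\qedhere
\]
\end{proof}

For $T>0$ such a $\mu_0$ always exists, and statement (iii) follows.

For (i) we show that the self-generated field always opens a gap. The rearrangement idea comes from the theorem on unfilled shells in \cite{BLLS}, where the gap is due to repulsion. That self-generated fields can split degenerate levels is noted in \cite[Appendix B]{EFS}.

\begin{lemma}\label{lem:shell}
On the torus, let $\nu\in\N$, $w=u=v=0$ and $T=0$. For every minimizer $(\eta,a)$, the eigenvalues of $-\Delta_a$ satisfy $\ve_\nu<\ve_{\nu+1}$.
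\end{lemma}

\begin{proof}
Let $\vp_j$ be orthonormal eigenfunctions, and suppose that $\ve_\nu=\ve_{\nu+1}$. For any unit vector $\vp$ in the span of $\vp_\nu$ and $\vp_{\nu+1}$, the projection onto $\vp_1,\dots,\vp_{\nu-1},\vp$ gives a minimizer with the same $a$. All these minimizers satisfy \eqref{BdG2}. So the current $2\operatorname{Im}(\bar\vp\nabla_a\vp)$ does not depend on $\vp$. By polarization,
\begin{equation}\label{cross}
\overline{\vp_\nu}\,\nabla_a\vp_{\nu+1}-\vp_{\nu+1}\overline{\nabla_a\vp_\nu}=0 .
\end{equation}

By \eqref{e-bdd}, $\vp_j\in H^2_{\rm loc}$. Hence the $\vp_j$ are continuous, their currents lie in every $L^p$, $p<\infty$, and $a\in C^1$ by \eqref{BdG2}. By unique continuation, the open set where $\vp_\nu\vp_{\nu+1}\ne0$ is dense. On this set \eqref{cross} says that, locally, $\nabla\log(\vp_{\nu+1}/\overline{\vp_\nu})=2ia$. Thus $\curl a=0$ everywhere, which contradicts $\int_\Om\curl a=2\pi n$.
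\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}(i) and (ii)]
Suppose one of the statements fails. Then there are potentials with $[w_i]+[u_i]+[v_i]\to0$, temperatures $T_i$, and pairs $(\eta_i,a_i)$ with $\al_i\ne0$. In case (i) these pairs are minimizers. In case (ii) they are solutions, with $\kappa_i\to\infty$. By (iii), $T_i\to0$.

\emph{Step 1.} We show that, along a subsequence, $a_i\to a$ in $L^4$, where the eigenvalues $\ve_j$ of $(-\Delta_a)_k$ do not depend on $k$, and that $\nu\in\N$ and $\ve_\nu<\ve_{\nu+1}$.

In case (i) the entropies $S(\eta_i)$ are bounded by Part 1 of Section \ref{sec:exist}. So $(\eta_i,a_i)$ is a minimizing sequence for the functional with $w=u=v=0$ and $T=0$. Lemmas \ref{lem:comp} and \ref{lem:shell} give the claim.

In case (ii), Lemma \ref{lem:Gibbs}(a) shows that $\eta_i$ minimizes the corresponding functional \eqref{G} on $\cD_\nu$. We compare it with a fixed normal state in $\cD_\nu$ and use \eqref{S-bnd} and \eqref{forms}. This gives $K_{a_i}(\g_i)\ls(1+\|e_i\|_4)^2$. The periodic Green function of $-\Delta$ belongs to $L^4$, so \eqref{BdG2} yields
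\[
\kappa_i\|e_i\|_4\ls\|j(\g_i,a_i)\|_1\le2\big(\nu K_{a_i}(\g_i)\big)^{1/2}\ls1+\|e_i\|_4 .
\]
Hence $a_i\to a_b$ in $L^4$. The eigenvalues of $(-\Delta_{a_b})_k$ are $b,3b,5b,\dots$, each of multiplicity $qn$. Since $\nu=(2\pi\rho/b)qn$ is a multiple of $qn$, the claim follows.

\emph{Step 2.} Let $8\delta:=\ve_{\nu+1}-\ve_\nu$ and let $\mu_*$ be the midpoint of this gap. Let $H_i:=h_{\g_ia_i}$, with band functions $\ve^i_j(k)$. By \eqref{forms} and Lemma \ref{lem:kernel}, for large $i$ and all $k$ we have $|\ve_j^i(k)-\ve_j|\le\delta$ for $j=\nu,\nu+1$, and $\ve^i_j(k)+C\gs j$ for all $j$. If $T_i>0$ and $i$ is large, this gives
\begin{align*}
\tau\big(f_{T_i}(H_i-\mu_*-2\delta)\big)-\nu&\ge\tfrac12e^{-3\delta/T_i}-\nu e^{-5\delta/T_i}>0,\\
\tau\big(f_{T_i}(H_i-\mu_*+2\delta)\big)-\nu&\le Ce^{-5\delta/T_i}-\tfrac12e^{-3\delta/T_i}<0 .
\end{align*}
So the number $\mu_0$ of Lemma \ref{lem:nopair} satisfies $|\mu_0-\mu_*|<2\delta$. If $T_i=0$, we take $\mu_0=\mu_*$. In both cases $\dist(\mu_0,\spec H_i)\ge\delta>\|v_i\|_\infty$ for large $i$. Hence $\al_i=0$, a contradiction.
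\end{proof}

\section{Weak magnetic fields: Proof of Theorem \ref{thm:weak}}\label{sec:weak}

We subtract the constant $\frac\kappa2b^2|\Om|$ from $F_T$. Note that $|\Om|$ is proportional to $1/b$. For a normal state, the exchange term and the remaining field energy are non-negative. For $T>0$ we apply \eqref{S-bnd} with $t=1/T$ and $s=|\ln b|$, and use $z(1/T)\ls1+T|\Om|\ls1/b$. We find that all normal states satisfy
\begin{equation}\label{normal-low}
F_T\ge-T\nu|\ln b|-CT\ge-\nu\theta-o(1)\qquad(b\to0).
\end{equation}
For $T=0$ this is obvious.

As a trial state we take a dilute condensate of bound pairs, as in \cite{HS}. Choose a real, even, normalized $\chi\in C_c^\infty(\R^2)$ with $\langle\chi,(-2\Delta+v_0)\chi\rangle<-2\theta$. Choose an even, normalized $\psi\in C_c^\infty(\R^2)$ supported near $0$, so that for small $b$ the function
\[
\beta_0(x,y):=(b/q)^{1/2}\,\psi\big(\sqrt b\,\tfrac{x+y}2\big)\chi(x-y)
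\]
is supported where both $x$ and $y$ lie in the central cell of $\lat$. Then
\[
\beta:=\sum_{r,s\in\Z}(U_1\otimes U_1)^r(U_2\otimes U_2)^s\beta_0
\]
is a pair operator with $\|\beta\|_2=1$. By the Schur test, $\|\beta\|\ls\sqrt b$.

Let $\g:=\nu\beta\beta^*$ and $\al:=(\nu(1-\nu\|\beta\|^2))^{1/2}\beta$. Since $1-\bar\g\ge1-\nu\|\beta\|^2$, we have $\eta\ge0$, and so $\eta\in\cD_\nu$. On the central cell $|a_b|\ls\sqrt b$, whence $K_{a_b}(\g)=\nu\|\nabla\chi\|^2_{L^2(\R^2)}+o(1)$. The exchange term is $O(\|\g\|_2^2)=O(b)$. As $S\ge0$,
\[
F_T(\eta,a_b)\le\tfrac\nu2\langle\chi,(-2\Delta+v_0)\chi\rangle+o(1).
\]
For small $b$ this lies below \eqref{normal-low}, so no minimizer is normal. \qed

\appendix

\section{Entropy}\label{app:entropy}

Let $z(t):=\tau(e^{t\Delta})$ be the heat trace per cell without magnetic field. The diamagnetic inequality \cite{AHS} gives $\tau(e^{t\Delta_a})\le z(t)$.

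\begin{lemma}\label{lem:S}
For $\eta\in\cD$, $a\in\cA$, $t>0$ and $s\ge0$,
\begin{equation}\label{S-bnd}
0\le S(\eta)\le tK_a(\g)+s\,\tau(\g)+e^{-s}z(t).
\end{equation}
Moreover, $S$ is continuous for $\|\cdot\|_2$ on each set $\{\eta\in\cD:K_{a_b}(\g)\le C\}$.
\end{lemma}

\begin{proof}
Let $\vp_j(k)$ be an eigenbasis of $(-\Delta_a)_k$, with eigenvalues $\ve_j(k)$, and let $n_j:=\langle\vp_j,\g_k\vp_j\rangle$. For a concave $\phi\ge0$ with $\phi(1-x)=\phi(x)$, Jensen's inequality in this basis and its conjugate gives
\[
\tfrac12\tau(\phi(\eta))\le\int\sum_j\phi(n_j(k))\,dk .
\]
Taking $\phi=g$ and using $g(x)\le xy+e^{-y}$ with $y=t\ve_j+s$, we get \eqref{S-bnd}.

Now take $a=a_b$ and $\phi(x):=(x(1-x))^{2/3}$. We have $\phi(n_j)\le\ve_jn_j+\ve_j^{-2}$ and $\ve_j\gs j^{2/d}$. So $\tau(\phi(\eta))$ is bounded on the set in question. Since $g/\phi$ vanishes at $0$ and $1$, for every $\delta>0$ there is a real $r\in C_c^\infty(0,1)$ with $|g-r^2|\le\delta\phi$. Thus $S$ is a uniform limit of the functions $\frac12\|r(\eta)\|_2^2$. These are continuous, because $\|r(\eta)-r(\eta')\|_2\le\|r'\|_\infty\|\eta-\eta'\|_2$.
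\end{proof}

Next is the Gibbs variational principle in the form that we need.

\begin{lemma}\label{lem:Gibbs}
Let $T\ge0$, $a\in\cA$ and $H=-\Delta_a+B$, with $B$ bounded, self-adjoint and commuting with $\cG$. Let $D$ be a pair operator with $\|D\|_2<\infty$. Put $\Lambda:=\Lambda(H,D)$, and let $G:=G_{H,D}$ be as in \eqref{G}.

(a) A state $\eta\in\cD$ minimizes $G$ on $\cD$ if and only if $\eta=f_T(\Lambda)$.

(b) If $D=0$, then $G(\eta)\ge\inf_\cD G+\max(2T,\dist(0,\spec H))\|\al\|_2^2$ for all $\eta\in\cD$.
\end{lemma}

\begin{proof}
Let $m_T(y):=y/\tanh(y/2T)$ and $m_0(y):=|y|$, so that $m_T(y)\ge\max(2T,|y|)$. In this proof we regard $f_0$ as a function, with $f_0(0):=\frac12$. For $0\le x\le1$ and $y\in\R$,
\begin{equation}\label{scalar}
yx-Tg(x)-\big(yf_T(y)-Tg(f_T(y))\big)\ge m_T(y)(x-f_T(y))^2 .
\end{equation}
For $T>0$ this is the inequality used in \cite{HLS} and in the proof of \cite[Lemma 1]{FHSS}. For $T=0$ it is immediate.

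Let $Q:=\one(H\le N)$, $\hat Q:=Q\oplus\bar Q$ and $\Lambda_N:=\hat Q\Lambda\hat Q$. Call a state \emph{cut off} if $\g=Q\g Q$ and $\al=Q\al Q^T$. On such states $G(\eta)=\frac12\tau(\Lambda_N\eta-Tg(\eta))+\text{const}$, and the fibres of $\hat Q$ have bounded dimension. Let $\zeta_N\in\cD$ be the cut off state which equals $f_T(\Lambda_N)$ on $\Ran\hat Q$. For $\eta\in\cD$, let $\eta_N$ be the state with entries $Q\g Q$ and $Q\al Q^T$. Klein's inequality, applied to \eqref{scalar} in each fibre, gives
\begin{equation}\label{Klein}
G(\eta_N)-\inf_\cD G\ge G(\eta_N)-G(\zeta_N)\ge\tfrac12\big\|m_T(\Lambda_N)^{1/2}(\eta_N-\zeta_N)\big\|_2^2 .
\end{equation}
As $N\to\infty$, we have $\tau(HQ\g Q)\to\tau(H\g)$ and $\|\eta_N-\eta\|_2\to0$. Hence $G(\eta_N)\to G(\eta)$ by Lemma \ref{lem:S}. If $D=0$, then $\zeta_N$ is normal, and (b) follows from \eqref{Klein}.

Let $\eta$ be a minimizer and $r:=\min(1,m_T^{1/2})$. By \eqref{Klein},
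\[
\|r(\Lambda_N)\hat Q\eta\hat Q-(rf_T)(\Lambda_N)\hat Q\|_2\to0 .
\]
The functions $r$ and $rf_T$ are bounded and continuous, also for $T=0$. Moreover, $\Lambda_N\to\Lambda$ on the core $\bigcup_N\Ran\hat Q$, hence in the strong resolvent sense. So $r(\Lambda)(\eta-f_T(\Lambda))=0$. This is the asserted equation, since $r$ vanishes only at $y=0$, and only if $T=0$.

Conversely, let $\eta\in\cD$ solve the equation. The functional $G$ is coercive, by \eqref{S-bnd} and the bound $\tau(\g)\le\tau(\one(-\Delta_a\le N))+K_a(\g)/N$. By Lemma \ref{lem:comp} it has a minimizer $\eta'$, which solves the equation too. If $T>0$, then $\eta=\eta'$. If $T=0$, then $\eta-\eta'=\Pi(\eta-\eta')\Pi$, where $\Pi:=\one(\Lambda=0)$. Here $\tau(\Pi)<\infty$ and $\Lambda(H,0)\Pi$ is bounded. Hence $G(\eta)-G(\eta')=\frac12\tau(\Lambda(\eta-\eta'))=0$.
\end{proof}

\section{Relative bounds and estimates on kernels}\label{app:bounds}

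\begin{lemma}
Let $a-a_b$ and $a'-a_b$ be $\lat$-periodic $L^4$ functions of $(x_1,x_2)$, and let $\eta\in\cD$. With constants depending only on $\Om$, and in every fibre,
\begin{gather}
1-\Delta_{a'}\le(1+C\|a-a'\|_4)^2(1-\Delta_a),\label{forms}\\
\|\rho_\g\|_2+\|j(\g,a)\|_{4/3}\ls\tau(\g)+K_a(\g).\label{rho}
\end{gather}
\end{lemma}

\begin{proof}
Let $f\in\fh_k$ and let $e'$ be a function of $(x_1,x_2)$. H\"older's inequality, the two-dimensional Sobolev inequality (for each fixed $x_3$, if $d=3$) and $|\nabla|f||\le|\nabla_af|$ give
\[
\|e'f\|_2\ls\|e'\|_4\|(1-\Delta_a)^{1/2}f\|_2 .
\]
With $e'=a-a'$ this yields \eqref{forms}. It also yields $\int_\Om|e'|^2\rho_\g\ls\|e'\|_4^2(\tau(\g)+K_a(\g))$, which bounds $\rho_\g$ by duality. For the current we use $|\int_\Om j\cdot e'|^2\le4K_a(\g)\int_\Om|e'|^2\rho_\g$.
\end{proof}

For a kernel $A$ on $\R^d\times\R^d$ and $m=0,1$, we set
\begin{equation}\label{kernel-norm}
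\|A\|_{(m)}:=\sum_{s\in\lat_0}(1+|s|)^m\|A\|_{L^2(\Om\times(\Om+s))}.
\end{equation}
Suppose that $A$ has the periodicity of $\g$ or of $\al$, and that $\|A\|_{(0)}<\infty$. Then, for every $k$, the fibre $A_k$ acts on Bloch functions through the kernel $A$, and $\|A_k\|\le\|A\|_{(0)}$.

\begin{lemma}\label{lem:kernel}
For $(\eta,a)\in\cD_\nu\times\cA$ we have $\|w*\rho_\g\|_\infty\ls[w]\nu$ and $\|u^\sharp\g\|+\|v^\sharp\al\|\ls([u]+[v])\sqrt\nu$. In the plane and in the space, $\|u^\sharp\g\|_{(1)}<\infty$, and each band function of $h_{\g a}$ is Lipschitz on $\BZ$.
\end{lemma}

\begin{proof}
The first bound is clear, and so is the second on the torus. On $\R^d$ we have $\sum_s(1+|s|)^{2-2\sigma}<\infty$, because $\sigma>d\ge2$. The Cauchy-Schwarz inequality then gives $\|v^\sharp A\|_{(1)}\ls[v]\|A\|_2$.

Let $\xi\in\R^d$, depending linearly on $k$, be such that multiplication by $e^{i\xi\cdot x}$ maps $\fh_0$ to $\fh_k$. Conjugation by this function turns $(h_{\g a})_k$ into the operator $-\Delta_{a-\xi}+w*\rho_\g-X_\xi$ on $\fh_0$, where $X_\xi$ has the kernel $e^{-i\xi\cdot(x-y)}(u^\sharp\g)(x,y)$. We have $\|X_\xi-X_{\xi'}\|\ls|\xi-\xi'|\,\|u^\sharp\g\|_{(1)}$. The Lipschitz bound now follows from \eqref{forms} and the min-max principle.
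\end{proof}

\end{document}
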